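\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\W}{\Omega}
\newcommand{\Wb}{\overline{\Omega}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{Non-existence for Dirichlet problems of mean curvature type in Riemannian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez and Sa Earp proved that the \emph{strong Serrin condition} is necessary for the Dirichlet problem for vertical graphs of prescribed mean curvature in $M^n\times\R$ to be solvable for all smooth boundary data, under assumptions on the cut locus and the radial curvature of $M$. We give a short proof of their theorem. It consists of the first and second derivative tests at a maximum point of one explicit function, and it needs no comparison principle for the equation and no limiting argument. With one further ingredient, the same computation removes the assumptions on $M$. As a consequence, the Jenkins-Serrin solvability criterion holds in every complete Riemannian manifold.
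\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, and let $\W\subset M$ be a bounded domain with boundary of class $\cl^2$. The graph of $u:\W\to\R$ has mean curvature $H$ in $M\times\R$ when
\begin{equation}\label{eq}
\M u:=\diver\left(\frac{\nabla u}{W}\right)=nH(x,u),\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
Throughout, $H=H(x,z)$ is continuous on $\Wb\times\R$ and non-decreasing in $z$, and a \emph{solution} is a function $u\in\cl^2(\W)\cap\cl^0(\Wb)$ that satisfies \eqref{eq} in $\W$. Expanding the divergence gives
\begin{equation}\label{expanded}
W\,\M u=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{W^2}.
\end{equation}
We write $\Hc_{\partial\W}$ for the mean curvature of $\partial\W$ with respect to the inner normal, so that it is positive for Euclidean balls. The \emph{strong Serrin condition} is
\begin{equation}\label{serrin}
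(n-1)\Hc_{\partial\W}(y)\geq n\sup_{z\in\R}|H(y,z)|\quad\text{for all }y\in\partial\W.
\end{equation}

In Euclidean space, the need for a condition of this kind was shown by Finn \cite{Finn}, Jenkins-Serrin \cite{JS} and Serrin \cite{Serrin}; a textbook account is \cite[\S14.4]{GT}. Non-existence results in hyperbolic space were then found by P.-A. Nitsche \cite{Nitsche} and by Guio-Sa Earp \cite{Guio}. Telichevesky \cite{Tel} treated minimal graphs over Hadamard manifolds of curvature at most $-1$. Alvarez and Sa Earp \cite{AS} obtained the theorem that concerns us here, whose statement uses the following notion.

\begin{defi}[{Greene-Wu \cite[p. 5]{GW}}]
Let $\beta$ be a minimizing geodesic segment starting at $y_0$. The \emph{radial curvature} along $\beta$ is at most $K_0$ if every $2$-plane that contains a tangent vector $\beta'(t)$ has sectional curvature at most $K_0$.
\end{defi}

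\begin{teo}[main theorem; Alvarez-Sa Earp \cite{AS}]\label{main}
Let $\W$ and $H$ be as above, with $H\geq0$ everywhere or $H\leq0$ everywhere, and let $y_0\in\partial\W$ satisfy
\[
(n-1)\Hc_{\partial\W}(y_0)<n\sup_{z\in\R}|H(y_0,z)|.
\]
Assume that $\W$ does not meet $\cut(y_0)$, and that the radial curvature is at most $K_0$ along the minimizing segments from $y_0$ that meet $\W$, where either
\begin{enumerate}[label=(\alph*)]
\item $K_0\leq0$, or
\item $K_0>0$ and $\dist(y_0,\cdot)<\frac{\pi}{2\sqrt{K_0}}$ on $\Wb$.
\end{enumerate}
Then, for some $\varphi\in\cl^\infty(\Wb)$, no solution of \eqref{eq} agrees with $\varphi$ on $\partial\W$.
\end{teo}

The proofs in \cite{GT,Tel,AS} follow a common scheme, which is also used in the recent work of Chen-Lan-Liu \cite[\S3]{CLL} on anisotropic minimal graphs. One first proves a comparison principle for barriers whose normal derivative is infinite on part of the boundary. One then builds two such barriers, one inside and one outside a small ball about $y_0$, and chains the two resulting estimates. In \cite{Tel,AS} the inner estimate is obtained as a limit over parallel hypersurfaces, because $u$ need not be differentiable on $\partial\W$. The proof in \cite{AS} also uses an auxiliary hypersurface tangent to $\partial\W$, and an outer barrier defined by a singular integral.

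We replace this scheme by the study of a maximum point of
\[
w=\max\{d,\,2(\rho-a)\}-\frac{\nu}{2}\,(h-u)_+^2 .
\]
Here $d$ and $\rho$ are the distances to $\partial\W$ and to $y_0$, the numbers $a,\nu,h$ are constants, and $t_+=\max\{t,0\}$. If $u$ is too large at $y_0$, then $w$ has an interior maximum, and the derivative tests at that point contradict \eqref{eq}. The complete proof is in Section \ref{secproof}.

Several ingredients come from earlier work. The level sets of $w$, regarded as a function of $(x,u)$, are made of the classical square root barriers (see \cite[\S14.4]{GT} and \cite{AS,CLL}), with the distance written as a function of the height. In this form they have no singular derivative. We use the sign of $H$ and the Laplacian comparison theorem as in \cite{AS}. That a height estimate with a fixed additive constant suffices is also the point of view of \cite{Tel,CLL}. Finally, testing at a maximum point and gluing by a pointwise maximum are standard devices in the theory of viscosity solutions \cite{CIL}. Our contribution is the function $w$, which combines these ideas in a single step.

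\section{Further sharp solvability criteria}

Nothing in this section is needed for Theorem \ref{main}. A remark in \cite{AS} suggests that the constant $\frac{\pi}{2\sqrt{K_0}}$ in (b) might be doubled. In fact no restriction on $M$ is necessary. To our knowledge this has not been observed before; the proof is in Section \ref{secgeneral}.

\begin{teo}\label{general}
Theorem \ref{main} remains true without the assumptions on the cut locus and the radial curvature. Moreover, $\varphi$ can be chosen with arbitrarily small oscillation.
\end{teo}

Thus, when $H$ has a sign, \eqref{serrin} is necessary in every complete manifold. Aiolfi-Ripoll-Soret \cite[Th. 1]{ARS} proved that, in any complete manifold, the equation $\M u=0$ is solvable for all continuous boundary data on a bounded $\cl^{2,\alpha}$ domain with $\Hc_{\partial\W}\geq0$. Together with Theorem \ref{general}, this gives the following criterion, which was obtained in \cite{AS} for Cartan-Hadamard manifolds.

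\begin{cor}[Jenkins-Serrin type solvability criterion]
Let $\W$ be a bounded $\cl^{2,\alpha}$ domain in a complete Riemannian manifold, $0<\alpha<1$. The Dirichlet problem for $\M u=0$ in $\W$ is solvable for all continuous boundary data if and only if $\Hc_{\partial\W}\geq0$.
\end{cor}

\section{Proof of the main non-existence theorem}\label{secproof}

The proof rests on a pointwise computation, from which we deduce a height estimate at $y_0$.

\begin{prop}\label{point}
Let $u$ and $r$ be of class $\cl^2$ near a point $x$, with $|\nabla r|$ equal to a constant $c>0$ there. Let $\nu>0$ and $h\in\R$. If $r-\frac{\nu}{2}(h-u)_+^2$ has a local maximum at $x$, then
\[
c\,\M u(x)\leq\theta\,\bigl(\nu-\Delta r(x)\bigr)\quad\text{for some }\theta\in(0,1).
\]
\end{prop}

\begin{proof}
The function is of class $\cl^1$, so $\nabla r=-\nu(h-u)_+\nabla u$ at $x$. Since $\nabla r\neq0$, it follows that $s:=h-u(x)>0$, that $\nabla u$ is parallel to $\nabla r$ at $x$, and that $\nu s|\nabla u|=c$. In particular the function is of class $\cl^2$ near $x$, and
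\[
\nabla^2r(X,X)-\nu\langle\nabla u,X\rangle^2+\nu s\,\nabla^2u(X,X)\leq0\quad\text{for all }X\in T_xM.
\]
Take an orthonormal basis $e_1,\dots,e_n$ with $e_n=\nabla u/|\nabla u|$. Then $\nabla^2r(e_n,e_n)=0$, because $|\nabla r|$ is constant and $e_n$ is parallel to $\nabla r$. Add the inequalities for $X=e_1,\dots,e_n$ with weights $1,\dots,1,W^{-2}$. By \eqref{expanded}, and with $\theta=|\nabla u|/W\in(0,1)$, the result is
\[
\Delta r-\nu\theta^2+\nu sW\,\M u\leq0.
\]
As $\nu sW=c/\theta$, we obtain $c\,\M u\leq\theta(\nu\theta^2-\Delta r)\leq\theta(\nu-\Delta r)$.
\end{proof}

Now assume the hypotheses of Theorem \ref{main}. Replacing $u$ by $-u$ and $H(x,z)$ by $-H(x,-z)$ if necessary, we may suppose that $H\geq0$. Fix $k\in\R$ with $(n-1)\Hc_{\partial\W}(y_0)<nH(y_0,k)$, and put
\[
d=\dist(\cdot,\partial\W),\qquad\rho=\dist(\cdot,y_0),\qquad B_t=\{\rho<t\},\qquad D=\max_{\Wb}\rho .
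\]
Note that $0\leq d\leq\rho\leq D$ on $\Wb$. We use two standard facts about these functions.

First, on a collar of $\partial\W$ in $\Wb$ the function $d$ is of class $\cl^2$ with $|\nabla d|=1$, and $\Delta d=-(n-1)\Hc_{\partial\W}$ on $\partial\W$. (See \cite[\S14.6]{GT} for $\R^n$. In $M$, the normal exponential map is a $\cl^1$ diffeomorphism onto a collar, and $\nabla d$ is the $\cl^1$ velocity field of the normal geodesics.) Hence $\Delta d+nH(\cdot,k)$ is positive at $y_0$. By continuity there are $a,\nu>0$ such that $\W\cap B_{3a}$ lies in the collar and
\begin{equation}\label{dineq}
\nu-\Delta d<nH(\cdot,k)\quad\text{in }\W\cap B_{3a}.
\end{equation}

Second, $\rho$ is smooth in $\W$ with $|\nabla\rho|=1$, since $\W$ contains neither $y_0$ nor a point of $\cut(y_0)$. The Laplacian comparison theorem \cite[Th. A, p. 19]{GW} gives $\Delta\rho\geq(n-1)/\rho$ in case (a), and $\Delta\rho\geq(n-1)\sqrt{K_0}\cot(\sqrt{K_0}\,\rho)$ in case (b). Both bounds decrease with $\rho$ and are positive at $\rho=D$. After decreasing $\nu$, we therefore have
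\begin{equation}\label{rhoineq}
\nu<\Delta\rho\quad\text{in }\W.
\end{equation}

\begin{lema}\label{height}
Let $u$ be a solution of \eqref{eq} with $u\leq k$ on $\partial\W\setminus B_a$. Then
\[
u(y_0)\leq h:=k+2\sqrt{D/\nu}.
\]
\end{lema}

\begin{proof}
Suppose that $u(y_0)>h$, and define on $\Wb$ the continuous functions
\[
R=\max\{d,\,2(\rho-a)\},\qquad w=R-\frac{\nu}{2}(h-u)_+^2 .
\]
Since $R\leq2D=\frac{\nu}{2}(h-k)^2$, we have $w\leq0$ wherever $u\leq k$, and in particular on $\partial\W\setminus B_a$. We also have $w\leq0$ on $\partial\W\cap B_a$, where $R=0$. On the other hand, at points of $\W$ close to $y_0$ we have $u>h$, so that $w\geq d>0$. Hence $w$ attains a positive maximum at some $x\in\W$, and $u(x)>k$. Consequently
\[
\M u(x)\geq nH(x,k)\geq0.
\]

Let $r$ be one of the two functions $d$ and $2(\rho-a)$, chosen so that $r(x)=R(x)$. As $r\leq R$, the function $r-\frac{\nu}{2}(h-u)_+^2$ is also maximal at $x$.

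If $r=2(\rho-a)$, then Proposition \ref{point} and \eqref{rhoineq} give
\[
0\leq2\,\M u(x)\leq\theta\bigl(\nu-2\Delta\rho(x)\bigr)<0.
\]
If $r=d$, then $2(\rho-a)\leq d\leq\rho$ at $x$, so $\rho(x)\leq2a$. Proposition \ref{point} and \eqref{dineq} give
\begin{equation}\label{contra}
nH(x,k)\leq\M u(x)\leq\theta\bigl(\nu-\Delta d(x)\bigr)<\theta\,nH(x,k)\leq nH(x,k).
\end{equation}
Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $k$, $a$ and $h$ do not depend on $u$. Choose $\varphi\in\cl^\infty(M)$ with $\varphi=k$ outside $B_a$ and $\varphi(y_0)>h$. By Lemma \ref{height}, no solution agrees with $\varphi$ on $\partial\W$.
\end{proof}

\begin{obs}
The corresponding estimate in \cite{AS} has an arbitrarily small additive constant in place of $2\sqrt{D/\nu}$. Theorem \ref{main} does not require this. Its consequence, non-existence for data of small oscillation, is part of Theorem \ref{general}.
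\end{obs}

\section{Proof of the non-existence theorem in arbitrary manifolds}\label{secgeneral}

The assumptions on $M$ served only to control $\rho$. To prove Theorem \ref{general} we may therefore keep the reduction to $H\geq0$ and the constants $k,a,\nu$ of \eqref{dineq}, while \eqref{rhoineq} is no longer available. Fix $\varepsilon>0$.

\bigskip
\noindent\textbf{Step 1.} We construct a supersolution with a cusp at $y_0$.

The compact set $\Wb\neq M$ lies in a smooth bounded domain with non-empty boundary. Solving Poisson's equation there and subtracting a constant, we obtain a smooth function $f$ near $\Wb$ with $\Delta f=1$ and $f(y_0)=0$. Let $\chi$ be a smooth cut-off function, equal to $1$ near $y_0$ and supported in a normal ball about $y_0$. For a constant $A$, set
\[
g=\chi\rho^{1/3}+Af,\qquad Lg=|\nabla g|^2\Delta g-\nabla^2g(\nabla g,\nabla g).
\]
Let $\sigma$ denote the metric, and identify vectors with covectors. As $\rho\to0$ we have $\rho\nabla^2\rho=\sigma-\nabla\rho\otimes\nabla\rho+o(1)$. So, for every fixed $A$,
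\[
\nabla g=\tfrac13\rho^{-2/3}\bigl(\nabla\rho+o(1)\bigr),\qquad
\nabla^2g=\tfrac13\rho^{-5/3}\bigl(\sigma-\tfrac53\nabla\rho\otimes\nabla\rho+o(1)\bigr),
\]
and hence
\[
\Delta g=\tfrac13\rho^{-5/3}\bigl(n-\tfrac53+o(1)\bigr),\qquad
Lg=\tfrac1{27}\rho^{-3}\bigl(n-1+o(1)\bigr).
\]
Both quantities tend to $+\infty$ at $y_0$, so both are bounded below on $\Wb\setminus\{y_0\}$. Using this for $A=0$, we can fix $A$ so large that $\Delta g\geq1$ in $\W$. Next fix $\delta>0$ so small that $\delta^2Lg>-1$ in $\W$ and $\delta|g|\leq\varepsilon$ on $\Wb$. By \eqref{expanded}, the function $v=k+\varepsilon-\delta g$ satisfies
\[
(1+|\nabla v|^2)^{3/2}\M v=-\delta\,(\Delta g+\delta^2Lg)<0\quad\text{in }\W.
\]
If $u$ is a solution, then $u-v$ has no interior maximum, since at such a point we would have $0\leq\M u\leq\M v<0$. Thus $u\leq v$ on $\partial\W$ implies $u\leq v$ on $\Wb$.

\bigskip
\noindent\textbf{Step 2.} We repeat the argument of Lemma \ref{height} in a small ball.

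Near $y_0$ we have $g=\rho^{1/3}+O(\rho)$. We can therefore choose $b\in(0,a)$ so small that $\lambda=\sqrt{2b/\nu}$ satisfies
\[
2\lambda\leq\varepsilon\qquad\text{and}\qquad2\lambda\leq\delta g\quad\text{on }\Wb\cap\{\rho=b\}.
\]
Put $h=k+\varepsilon-\lambda$. Since $v$ is continuous, there is $\varphi\in\cl^\infty(\Wb)$ with $v-\lambda<\varphi\leq v$. Then $\varphi(y_0)>h$ and $|\varphi-k|\leq2\varepsilon$.

Suppose that a solution $u$ agrees with $\varphi$ on $\partial\W$, and consider
\[
w=d-\frac{\nu}{2}(h-u)_+^2\quad\text{on }\Wb\cap\{\rho\leq b\}.
\]
Since $d\leq b=\frac{\nu}{2}\lambda^2$ on this set, $w\leq0$ wherever $u\leq h-\lambda$. This includes the points with $\rho=b$, where $u\leq v\leq h-\lambda$ by Step 1. Also $w\leq0$ on $\partial\W$, while $w=d>0$ at points of $\W$ close to $y_0$. So $w$ attains a positive maximum at some $x\in\W\cap B_b$, and $u(x)>h-\lambda\geq k$. Proposition \ref{point} with $r=d$ now gives the contradiction \eqref{contra}. As $\varepsilon$ was arbitrary, Theorem \ref{general} follows. \hfill\qedsymbol

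\end{document}
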